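\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm,includefoot]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ilink}[1]{\textbf{(l#1)}}
\newcommand{\iconf}[1]{\textbf{(j#1)}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}

\title{The exact threshold for strong immersions of multistars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{strong immersion} of a graph $F$ in a graph $G$ represents the vertices of $F$ by distinct vertices of $G$, and the edges of $F$ by edge-disjoint paths that do not pass through these vertices. Dvo\v{r}\'ak and Klimo\v{s}ov\'a proved that if $G$ contains a strong immersion of a star with $k^{O(k)}n$ rays, each $k$-edge-connected to the center, then some $n$ of the rays can be joined to the center by $k$ paths each, so that all the paths together form a strong immersion. In particular, $G$ then contains every $n$-vertex graph of maximum degree $k$ as a strong immersion. We show that $\binom{k+1}{2}(n-1)+1$ rays suffice, and that this number is best possible for all $k$ and $n$. We also determine the threshold within a factor of four for every higher connectivity; it is linear in $k$ once the rays are $2k$-edge-connected to the center. As a consequence, the bounds in the structure theorem for strong immersions become polynomial.
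\end{abstract}

All graphs in this paper are finite, and they may have loops and parallel edges unless they are called \emph{simple}. For distinct vertices $u$ and $v$, we write $\lambda(u,v)$ for the largest number of edge-disjoint paths joining them. For a set $A$ of vertices, $\delta(A)$ is the set of edges with exactly one end in $A$.

An \emph{immersion} of a graph $F$ in a graph $G$ maps the vertices of $F$ to distinct vertices of $G$, the \emph{branch vertices}, and the edges of $F$ to pairwise edge-disjoint paths joining the images of their ends. A loop is mapped to a cycle through the image of its end. The immersion is \emph{strong} if the image of each edge avoids all branch vertices other than the images of its ends; an arbitrary immersion is also called \emph{weak}. Both containment relations are transitive.

The structure of graphs with a forbidden weak immersion was described by DeVos et al.~\cite{dmms} and by Wollan~\cite{wollan}. For strong immersions, there is a structure theorem of Dvo\v{r}\'ak and Wollan~\cite{dw} and a grid theorem of Diestel et al.~\cite{djkw}. The former rests on a result of Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{dk} about the following graphs.

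A \emph{multistar} is a connected loopless graph in which a specified vertex, the \emph{center}, meets every edge. The remaining vertices are its \emph{rays}. By $S_{n,k}$ we mean the multistar with $n$ rays, all of degree $k$. Routing every edge through the center shows that $S_{n,k}$ contains a strong immersion of each graph with $n$ vertices and maximum degree at most $k$.

Following~\cite{dk}, a \emph{$k$-system} in $G$ is a pair $(H,\sigma)$ consisting of a multistar $H$, with center $h$ say, and a strong immersion $\sigma$ of $H$ in $G$, such that
\begin{itemize}
\item each ray has degree at most $k$ in $H$, and
\item $\lambda(\sigma(h),\sigma(v))\ge k$ in $G$ for each ray $v$.
\end{itemize}
Its \emph{magnitude} is $|E(H)|$. An immersion of a multistar in $G$ \emph{respects} $(H,\sigma)$ if it maps the center to $\sigma(h)$ and the rays to images of rays of $H$.

\begin{theorem}[Dvo\v{r}\'ak and Klimo\v{s}ov\'a~\cite{dk}]\label{thm-dk}
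Let $k\ge 3$, $n\ge 2$ and $d(k)=(2k+1)^{8k+4}k^2(k+1)$. Every $k$-system of magnitude at least $d(k)n$ is respected by a strong immersion of $S_{n,k}$.
\end{theorem}

The same function $d(k)$ is used in~\cite{dw}, and we know of no later improvement. Our main result determines the threshold exactly.

\begin{theorem}\label{thm-main}
Let $k$ and $n$ be positive integers. Every $k$-system of magnitude greater than
$$\binom{k+1}{2}(n-1)$$
is respected by a strong immersion of $S_{n,k}$. For $n\ge 2$, there is a $k$-system of magnitude exactly $\binom{k+1}{2}(n-1)$ that is not respected even by a weak immersion of $S_{n,k}$.
\end{theorem}

For example, the coefficient $d(4)>10^{36}$ is replaced by $10$. The threshold does not change if $H$ is required to be a star, that is, to have rays of degree one; see Section~\ref{sec-lower}.

In fact, the rays need not all have the same connectivity. Let $c$ be a vertex of $G$ and let $X\subseteq V(G)\setminus\{c\}$. A \emph{$(c,X)$-fan} is a set of pairwise edge-disjoint paths, each of which starts in $c$, ends in $X$, and has no other vertex in $X$. The \emph{load} of $x\in X$ is the number of these paths that end in $x$. Thus a fan with positive loads is the same thing as a strong immersion of a multistar whose ray degrees are the loads.

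\begin{theorem}\label{thm-gen}
Let $c$ be a vertex of a graph $G$, let $X\subseteq V(G)\setminus\{c\}$, and for each $x\in X$ let $\kappa(x)$ be an integer with $1\le\kappa(x)\le\lambda(c,x)$. Suppose that $G$ has a $(c,X)$-fan with $d$ paths in which each $x\in X$ has load at most $\kappa(x)$. Then there is a set $U\subseteq X$ with
$$\sum_{u\in U}\binom{\kappa(u)+1}{2}\ge d$$
and a $(c,U)$-fan in which each $u\in U$ has load exactly $\kappa(u)$.
\end{theorem}

The quadratic dependence on $k$ arises because all of the available connectivity has to be used. It disappears gradually when there is some to spare.

\begin{theorem}\label{thm-slack}
Let $k,n\ge 1$ and $r\ge 0$ be integers, and let $\ell=k+r$. Every $\ell$-system of magnitude greater than
$\ell\left\lceil\frac{\ell}{r+1}\right\rceil(n-1)$
is respected by a strong immersion of $S_{n,k}$. For $n\ge 2$, there is an $\ell$-system of magnitude at least
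$\frac{\ell+1}{2}\left\lceil\frac{\ell}{2r+1}\right\rceil(n-1)$
that is not respected even by a weak immersion of $S_{n,k}$.
\end{theorem}

The ratio of these two bounds is less than four. Let us turn to the consequences. In the next three statements, $F$ is a graph with $n\ge 2$ vertices and maximum degree at most $k$, where $k\ge 1$.

\begin{corollary}\label{cor-deg}
A graph $G$ contains $F$ as a strong immersion in each of the following cases:
\begin{itemize}
\item[\textrm{(i)}] $G$ is $k$-edge-connected and some vertex is adjacent to more than $\binom{k+1}{2}(n-1)$ other vertices;
\item[\textrm{(ii)}] $G$ is $2k$-edge-connected and some vertex is adjacent to more than $4k(n-1)$ other vertices.
\end{itemize}
\end{corollary}

Part (i) was proved in~\cite{dk} with the bound $d(k)n$. For weak immersions, Marx and Wollan~\cite{mw} obtained it by another method and with a larger bound. We show that its order of magnitude is correct for \emph{every} simple $k$-regular graph $F$ with $k\ge 4$: the bound cannot be lowered to $k^2(n-2)/8$, even for weak immersions.

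The form of Theorem~\ref{thm-dk} used in structural applications is a separation statement, which improves as follows.

\begin{theorem}\label{thm-sep}
Let $(\ell,D)$ be either $\bigl(k,\binom{k+1}{2}\bigr)$ or $(2k,4k)$. Let $G$ be a graph with no strong immersion of $F$, let $c\in V(G)$, and let $X\subseteq V(G)\setminus\{c\}$ satisfy $\lambda(c,x)\ge\ell$ for all $x\in X$. Then there are sets $Y\subseteq X$ and $K\subseteq E(G)$ with $\ell|Y|+|K|\le D(n-1)$ such that $G-Y-K$ has no path from $c$ to $X$.
\end{theorem}

Let us remark on the effect on the structure theorem of Dvo\v{r}\'ak and Wollan~\cite[Theorem~4]{dw}. Its proof depends on $d(k)$ only through the version of Theorem~\ref{thm-sep} with $\ell=k\ge 3$ and $\ell|Y|+|K|<s$, where $s=d(k)n$. It produces a tree-cut decomposition whose parameters are $O(kn^2s^4)$. We may now take $s=\binom{k+1}{2}n$, so these parameters are $O(k^9n^6)$.

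For the first step towards that structure, we obtain the correct order of magnitude. Given a set $X\subseteq V(G)$ and an integer $m\ge 1$, let $G_X$ be the simple graph on $X$ in which $u$ and $v$ are adjacent when $G$ has $m$ edge-disjoint paths between $u$ and $v$ with no inner vertex in $X$.

\begin{theorem}\label{thm-str}
Let $M=4\max(m,2k)(n-1)^2+1$. If $G$ has no strong immersion of $F$ and $\lambda(u,v)\ge M$ for all distinct $u,v\in X$, then $G_X$ is connected.
\end{theorem}

This was proved in~\cite{dk} with $M=ms^3+s^2$, where $s=d(k)n$. For every $F$ with $n\ge 3$ and every $m\ge 2$, the statement fails for $M=(m-1)\lfloor (n-1)^2/4\rfloor$. Hence the best value is $\Theta(mn^2)$ when $m\ge 2k$. We do not determine the best constant factors in Theorem~\ref{thm-slack} or in the consequences above.

Section~\ref{sec-cor} derives Corollary~\ref{cor-deg} and Theorems~\ref{thm-sep} and~\ref{thm-str} from the upper bounds in Theorems~\ref{thm-main} and~\ref{thm-slack}. These upper bounds and Theorem~\ref{thm-gen} are proved in Section~\ref{sec-main}. All the examples are in Section~\ref{sec-lower}.

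\section{Corollaries}\label{sec-cor}

We have $2k\lceil 2k/(k+1)\rceil\le 4k$. Thus Theorem~\ref{thm-main}, and Theorem~\ref{thm-slack} with $r=k$, give the following for both pairs $(\ell,D)$ of Theorem~\ref{thm-sep}:
\begin{equation}\label{eq-F}
\text{a graph with an $\ell$-system of magnitude greater than $D(n-1)$ has a strong immersion of $F$.}
\end{equation}
The deductions in this section follow those of~\cite{dk}, with a more economical count in the last one.

\begin{proof}[Proof of Corollary~\ref{cor-deg}]
Choose one edge from the given vertex to each of the other vertices adjacent to it. In an $\ell$-edge-connected graph these edges form an $\ell$-system, and (\ref{eq-F}) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sep}]
Replace each non-loop edge of $G$ by two opposite arcs of capacity $1$, and delete all arcs whose tail is in $X$. Add a sink $z$ and, for each $x\in X$, an arc $xz$ of capacity $\ell$. Take an integral maximum flow from $c$ to $z$ whose support has no directed cycle. It decomposes into a $(c,X)$-fan of $G$ with loads at most $\ell$. If this fan is nonempty, then it is an $\ell$-system whose rays are the vertices of positive load. By (\ref{eq-F}), the value of the flow is at most $D(n-1)$.

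Hence some set of arcs of total capacity at most $D(n-1)$ meets every directed path from $c$ to $z$. Let $Y$ consist of the vertices $x$ for which $xz$ is in this set, and let $K$ consist of the edges of $G$ that give rise to its other arcs. Then $\ell|Y|+|K|\le D(n-1)$. A shortest path from $c$ to $X$ in $G-Y-K$ would yield a directed path from $c$ to $z$ avoiding the chosen arcs, so there is no such path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-str}]
Let $z\in X$, $Z\subseteq X\setminus\{z\}$ and $b\ge 2k$. We first show that
\begin{equation}\label{eq-fan}
\text{a $(z,Z)$-fan with loads at most $b$ has at most $2b(n-1)$ paths.}
\end{equation}
Since $M\ge 2k$, Theorem~\ref{thm-sep} applies to $z$ and $Z$ with $\ell=2k$, giving sets $Y$ and $K$. Every path of the fan uses an edge of $K$ or ends in $Y$. So the number of paths is at most $|K|+b|Y|\le\frac{b}{2k}(|K|+2k|Y|)\le 2b(n-1)$.

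Suppose that $X$ has a partition into nonempty sets $A$ and $B$ with no edge of $G_X$ between them. Let $h=\max(m,2k)$. Take $M$ edge-disjoint paths from a vertex $a\in A$ to a vertex of $B$, and stop each at its first vertex in $B$. This gives an $(a,B)$-fan $\PP$ with $M$ paths.

Let $y\in B$, and from each path of $\PP$ ending in $y$, keep the segment between its last vertex in $A$ and $y$. These segments have no inner vertex in $X$. As $y$ has no neighbor in $A$ in the graph $G_X$, they form a $(y,A)$-fan with loads less than $m\le h$. By (\ref{eq-fan}), the load of $y$ in $\PP$ is at most $2h(n-1)$. A second application of (\ref{eq-fan}), now to $\PP$, gives $M\le 4h(n-1)^2$, a contradiction.
\end{proof}

\section{Proofs of the upper bounds}\label{sec-main}

As in~\cite{dk}, we start by passing to a minimal instance. Lemmas~\ref{lemma-cut} and~\ref{lemma-free} and the first paragraph of the proof of Lemma~\ref{lemma-links} are counterparts of the conditions (w3)--(w5) of that paper. We depart from it by also minimizing the set of vertices that may serve as rays. This lets us split the graph into small trees and route every path through at most two of them. The choice of the rays then becomes a problem about independent sets. No splitting-off theorem is needed.

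A \emph{configuration} is a quadruple $(G,c,X,\kappa)$, where $G$ is a graph, $c\in V(G)$, $X\subseteq V(G)\setminus\{c\}$, and $\kappa$ assigns to each $x\in X$ an integer with $1\le\kappa(x)\le\lambda(c,x)$. The vertices of $X$ are the \emph{terminals}. A terminal $x$ is \emph{tight} if $|\delta(\{x\})|=\kappa(x)$. A $(c,X)$-fan is \emph{admissible} if each terminal $x$ has load at most $\kappa(x)$.

A configuration $(G',c,X',\kappa')$ is a \emph{reduction} of $(G,c,X,\kappa)$ if
\begin{itemize}
\item $X'\subseteq X$ and $\kappa'$ is the restriction of $\kappa$ to $X'$, and
\item for every $U\subseteq X'$ and every $(c,U)$-fan in $G'$, there is a $(c,U)$-fan in $G$ with the same loads.
\end{itemize}
This relation is reflexive and transitive. A configuration $(G,c,X,\kappa)$ is \emph{$d$-minimal} if it has an admissible fan with at least $d$ paths, and no reduction with such a fan has a smaller value of $|V(G)|+|E(G)|+|X|$. Every configuration with an admissible fan of at least $d$ paths has a $d$-minimal reduction.

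In Lemmas~\ref{lemma-cut}--\ref{lemma-absorb}, $(G,c,X,\kappa)$ is a fixed $d$-minimal configuration.

\begin{lemma}\label{lemma-cut}
If $A\subseteq V(G)\setminus\{c\}$ contains a terminal $x$ and $|A|\ge 2$, then $|\delta(A)|>\kappa(x)$.
\end{lemma}
\begin{proof}
Otherwise $|\delta(A)|=\kappa(x)$. Form $G'$ by deleting the edges of $G[A]$ and identifying $A$ to a single vertex, which we again call $x$. Let $X'=(X\setminus A)\cup\{x\}$, and let $\kappa'$ be the restriction of $\kappa$. Every edge cut of $G'$ is an edge cut of $G$, so $(G',c,X',\kappa')$ is a configuration by Menger's theorem. Take an admissible fan in $G$ with at least $d$ paths, and stop each path that meets $A$ at its first vertex in $A$. At most $|\delta(A)|=\kappa(x)$ of the resulting paths end in $x$, so they form an admissible fan in $G'$.

To contradict minimality, it remains to check that we have a reduction. There are $\kappa(x)$ edge-disjoint paths from $x$ to $c$ in $G$, and each of them uses exactly one edge of $\delta(A)$. Their initial segments are pairwise edge-disjoint paths $Q_e$ in $G[A]$, one for each $e\in\delta(A)$, where $Q_e$ joins $x$ to the end of $e$ in $A$.

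Let $U\subseteq X'$ and consider a $(c,U)$-fan in $G'$. Whenever one of its paths uses an edge $e\in\delta(A)$, insert $Q_e$ next to $e$. We obtain edge-disjoint walks in $G$ with the same ends as before. If $x\notin U$, then $A$ is disjoint from $U$. If $x\in U$, then $A\cap U=\{x\}$, and only the paths ending in $x$ were changed. In both cases, shortening the walks to paths gives a $(c,U)$-fan in $G$ with the same loads.
\end{proof}

\begin{lemma}\label{lemma-free}
Let $\PP$ be an admissible fan with at least $d$ paths. Every edge not used by $\PP$ belongs to $\delta(\{x\})$ for a tight terminal $x$. In particular, $G$ has no loops.
\end{lemma}
\begin{proof}
Let $e$ be an edge not used by $\PP$. If $(G-e,c,X,\kappa)$ were a configuration, it would be a reduction contradicting minimality. Hence there are a terminal $x$ and a set $A\subseteq V(G)\setminus\{c\}$ containing $x$ such that $e\in\delta(A)$ and $|\delta(A)|=\kappa(x)$. Lemma~\ref{lemma-cut} gives $A=\{x\}$.
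\end{proof}

A \emph{link} is a tree in $G$ with two or three leaves, whose leaves belong to $X\cup\{c\}$ and whose other vertices do not. Note that every link contains a terminal.

\begin{lemma}\label{lemma-links}
There is a set $\LL$ of pairwise edge-disjoint links, and for each $L\in\LL$ a set of terminals of $L$ called its \emph{owners}, such that
\begin{description}
\item[\ilink{1}] at least $d$ links of $\LL$ contain $c$;
\item[\ilink{2}] every terminal $x$ owns exactly $\kappa(x)$ links; and
\item[\ilink{3}] every link of $\LL$ is owned by all of its terminals, except that a link consisting of a single edge between two terminals may be owned by just one of them.
\end{description}
\end{lemma}
\begin{proof}
Let $\PP$ be an admissible fan with as many paths as possible, and call the edges that it does not use \emph{free}. A tight terminal $x$ incident with a free edge has load less than $\kappa(x)$. By Lemma~\ref{lemma-free} and the maximality of $\PP$, it follows that no free edge is incident with $c$. Let $W$ be the set of vertices outside $X\cup\{c\}$ that are incident with a free edge. We claim that
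\begin{equation}\label{eq-last}
\text{if $v\in W$ lies on $P\in\PP$, then the vertex following $v$ on $P$ is a tight terminal.}
\end{equation}
Let $e$ be a free edge at $v$; its other end is a tight terminal. Replace the part of $P$ after $v$ by $e$. The result is an admissible fan of the same size, and it does not use the edge of $P$ that follows $v$. Since $v$ is not a terminal, Lemma~\ref{lemma-free} applied to the new fan proves (\ref{eq-last}). In particular, $v$ is the penultimate vertex of $P$, and each path of $\PP$ contains at most one vertex of $W$.

Consider a vertex $v\in W$ of degree $N$ that lies on $p$ paths of $\PP$. The \emph{arms} at $v$ are the $p$ segments of these paths from $v$ back to $c$, and the $N-p$ remaining edges at $v$. By (\ref{eq-last}) and Lemma~\ref{lemma-free}, each of the latter joins $v$ to a tight terminal. So there are $N$ arms, and each leads from $v$ to $c$ or to a tight terminal.

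Fewer than $N/2$ arms lead to any one vertex. For $c$, this holds because $v$ is incident with a free edge, and so $N\ge 2p+1$. If $j$ arms lead to a tight terminal $x$, then Lemma~\ref{lemma-cut} gives $\kappa(x)<|\delta(\{x,v\})|=\kappa(x)+N-2j$, and so $j<N/2$. It also follows that $N\ge 3$.

List the arms as $R_1,\ldots,R_N$ so that those leading to the same vertex are consecutive, and let $q=\lfloor N/2\rfloor$. Two arms whose indices differ by at least $q$ lead to different vertices. If $N$ is even, group the arms into the pairs $\{R_i,R_{i+q}\}$ for $1\le i\le q$. If $N$ is odd, do the same and add $R_N$ to the pair $\{R_1,R_{1+q}\}$. In each group, at most one arm leads to $c$ and the others are single edges to distinct terminals. Hence the union of each group is a link, and all of its terminals are tight.

Let $\LL$ consist of these links for all $v\in W$, of the paths of $\PP$ that avoid $W$, and of the free edges that join two terminals. Every edge of $G$ lies in exactly one member of $\LL$. Exactly $|\PP|$ members contain $c$, which gives \ilink{1}. A terminal $x$ lies in exactly $\deg(x)\ge\kappa(x)$ members.

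Let each tight terminal own all the members of $\LL$ that contain it. If a terminal $y$ is not tight, then the members containing $y$ are paths of $\PP$, at most $\kappa(y)$ in number, and free edges whose other ends are tight. Let $y$ own all of the former, and as many of the latter as are needed to reach $\kappa(y)$. Then \ilink{2} and \ilink{3} hold.
\end{proof}

Fix $\LL$ and the owners as in Lemma~\ref{lemma-links}; from now on, all links are members of $\LL$. For a terminal $y$, a link is \emph{private to $y$} if its set of leaves is $\{c,y\}$. Let $p(y)$ be the number of such links; all of them are owned by $y$. Let $\TT(y)$ be the set of links that contain $y$, do not contain $c$, and have an owner other than $y$.

The next lemma is the main point of the proof. It says that $y$ has enough private links to carry all the paths that other terminals may send to it.

\begin{lemma}\label{lemma-absorb}
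Every terminal $y$ satisfies $|\TT(y)|<p(y)$.
\end{lemma}
\begin{proof}
Suppose not, and assign to the links $L$ private to $y$ pairwise distinct links $L'\in\TT(y)$. We construct one path for each link $L$ that contains $c$.
\begin{itemize}
\item If $L$ is not private to $y$, then by \ilink{3} it has an owner $z\neq y$. Take the path from $c$ to $z$ in $L$, and charge it to $L$.
\item If $L$ is private to $y$, let $z\neq y$ be an owner of $L'$. Follow $L$ from $c$ to $y$ and then $L'$ from $y$ to $z$. Shorten this walk to a path, and charge the path to $L'$.
\end{itemize}
No link is used twice, so the paths are edge-disjoint. None of them has an inner vertex in $X\setminus\{y\}$, and by \ilink{1} there are at least $d$ of them. The paths ending in a terminal $z$ are charged to distinct links owned by $z$, so by \ilink{2} there are at most $\kappa(z)$ of them. Thus the reduction obtained by removing $y$ from the set of terminals, with $G$ unchanged, has an admissible fan with at least $d$ paths. This contradicts minimality.
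\end{proof}

We can now summarize the structure in a statement about arbitrary configurations. Degrees in the graph $J$ below count parallel edges.

\begin{lemma}\label{lemma-conflict}
If a configuration $(G,c,X,\kappa)$ has an admissible fan with $d$ paths, then there is a loopless graph $J$ with $V(J)\subseteq X$ such that
\begin{description}
\item[\iconf{1}] $\sum_{x\in V(J)}\kappa(x)\ge d+|E(J)|$;
\item[\iconf{2}] $\deg_J(x)<\kappa(x)$ for every $x\in V(J)$; and
\item[\iconf{3}] for every $U\subseteq V(J)$, the graph $G$ has a $(c,U)$-fan in which each $u\in U$ has load at least $\kappa(u)-\deg_{J[U]}(u)$.
\end{description}
\end{lemma}
\begin{proof}
A graph $J$ that works for a reduction also works for the original configuration. So we may assume that $(G,c,X,\kappa)$ is $d$-minimal, and use the notation introduced above. Let $V(J)=X$. For every link, add to $J$ one edge between each two terminals of that link.

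\begin{description}
\item[\iconf{1}] A link containing $c$ has one or two terminals, all of them owners, and it contributes zero edges or one edge to $J$, respectively. Thus it has one more owner than it contributes edges. A link avoiding $c$ either contributes one edge and has at least one owner, or contributes three edges and has three owners. Summing over all links and using \ilink{1} and \ilink{2} gives \iconf{1}.

\item[\iconf{2}] Consider a link containing a terminal $y$. If it is private to $y$, it contributes nothing to $\deg_J(y)$. If it has two terminals, it contributes $1$, and by \ilink{3} it is owned by $y$ or belongs to $\TT(y)$. If it has three terminals, it contributes $2$, and it is both owned by $y$ and a member of $\TT(y)$. Since $y$ owns exactly $\kappa(y)-p(y)$ links that are not private, Lemma~\ref{lemma-absorb} gives
$$\deg_J(y)\le\kappa(y)-p(y)+|\TT(y)|<\kappa(y).$$

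\item[\iconf{3}] By Lemma~\ref{lemma-absorb}, for each terminal $y$ there is an injection $\pi_y$ from $\TT(y)$ to the set of links private to $y$. Call a link \emph{clean} if it contains exactly one vertex of $U$ and this vertex owns it. Each $u\in U$ owns at least $\kappa(u)-\deg_{J[U]}(u)$ clean links.

Let $L$ be a clean link owned by $u\in U$. If $L$ contains $c$, take the path from $c$ to $u$ in $L$. Otherwise, choose a terminal $y\neq u$ of $L$. Then $y\notin U$ and $L\in\TT(y)$. Follow $\pi_y(L)$ from $c$ to $y$ and then $L$ from $y$ to $u$, and shorten this walk to a path. In both cases, $u$ is the only vertex of $U$ on the path.

The links $\pi_y(L)$ used here contain no vertex of $U$, so they are not clean. They are pairwise distinct, because each $\pi_y$ is injective and a link is private to at most one terminal. Hence the paths are edge-disjoint, and they form the required fan.\qedhere
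\end{description}
\end{proof}

What remains are two standard arguments about $J$. The first is the random-order proof of the Caro--Wei bound on the independence number (see~\cite{as}), in the weighted form of Sakai et al.~\cite{sty}. The second is the partition argument of Lov\'asz~\cite{lovasz}. We include both, as they are short.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $J$ be given by Lemma~\ref{lemma-conflict}. Order $V(J)$ uniformly at random, and let $U$ be the set of vertices that precede all of their neighbors. Then $U$ is independent in $J$, and it contains $x$ with probability at least $1/(\deg_J(x)+1)$. For all integers $a$ and $b$,
$$a(a+1)-(2a-b)(b+1)=(a-b)(a-b-1)\ge 0.$$
Using this with $a=\kappa(x)$ and $b=\deg_J(x)$, and then using \iconf{1}, we get
$$\mathbb{E}\sum_{u\in U}\binom{\kappa(u)+1}{2}\ge\sum_{x\in V(J)}\frac{\kappa(x)(\kappa(x)+1)}{2(\deg_J(x)+1)}\ge\sum_{x\in V(J)}\Bigl(\kappa(x)-\frac{\deg_J(x)}{2}\Bigr)\ge d.$$
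Fix an order for which the sum on the left is at least $d$. By \iconf{3}, there is a $(c,U)$-fan in which each $u\in U$ has load at least $\kappa(u)$, and we discard any surplus paths.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
Let $c$ be the image of the center of the system, let $X$ be the set of images of its rays, and let $\kappa(x)=k$ for all $x\in X$. The paths of the system form an admissible fan. The set $U$ given by Theorem~\ref{thm-gen} satisfies $|U|\binom{k+1}{2}>(n-1)\binom{k+1}{2}$, and thus $|U|\ge n$. The paths ending in any $n$ vertices of $U$ form a strong immersion of $S_{n,k}$ that respects the system.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-slack}]
Define $c$ and $X$ as in the previous proof, let $\kappa(x)=\ell$ for all $x\in X$, and let $J$ be given by Lemma~\ref{lemma-conflict}. Let $t=\lceil\ell/(r+1)\rceil$. By \iconf{1}, we have $|V(J)|>t(n-1)$. Color $V(J)$ with $t$ colors so that as few edges as possible have both ends of the same color. Every vertex $x$ is incident with at most $\deg_J(x)/t$ such edges, as otherwise we could improve the coloring by recoloring $x$. By \iconf{2}, this number is less than $\ell/t\le r+1$.

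Some color class contains a set $U$ of $n$ vertices, and $J[U]$ has maximum degree at most $r$. By \iconf{3}, there is a $(c,U)$-fan with all loads at least $\ell-r=k$. It contains the required strong immersion of $S_{n,k}$.
\end{proof}

\section{Lower bounds}\label{sec-lower}

We use the following observation throughout. If $F$ is weakly immersed in $G$ and $Z\subseteq V(G)$, then at most $|\delta(Z)|$ edges of $F$ have exactly one end mapped into $Z$.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm-main} and~\ref{thm-slack}]
Let $\ell=k+r$ and $t=\lceil\ell/(2r+1)\rceil$, so that $(t-1)(2r+1)\le\ell-1$. A \emph{block} is built from vertices $c,x_1,\ldots,x_t$ as follows. For each pair $i<j$, add a set $V_{ij}$ of $2r+1$ new vertices, each adjacent exactly to $c$, $x_i$ and $x_j$. Join each $x_i$ to $c$ by $\ell-(t-1)(2r+1)\ge 1$ parallel edges. Then $x_i$ has degree $\ell$, and it is joined to $c$ by $\ell$ edge-disjoint paths of length at most two.

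The edges between $c$ and $x_1,\ldots,x_t$, together with the paths $cvx_i$ for $v\in V_{ij}$ and $i<j$, form an $\ell$-system with rays $x_1,\ldots,x_t$. Its magnitude is
$$t\ell-(2r+1)\binom{t}{2}\ge\frac{t(\ell+1)}{2}.$$
For $r=0$, we have $t=\ell=k$ and the magnitude is exactly $\binom{k+1}{2}$.

Let $G$ be the union of $n-1$ blocks that share only the vertex $c$, and take the union of their systems. A weak immersion of $S_{n,k}$ respecting this system maps two rays to vertices $x_i$ and $x_j$ of the same block. This is impossible, since
\[|\delta(\{x_i,x_j\}\cup V_{ij})|=2(\ell-(2r+1))+(2r+1)=2k-1.\qedhere\]
\end{proof}

The example for Theorem~\ref{thm-main} can be turned into a star. For each path $P$ of the system, add a new vertex, join it to the last vertex of $P$ by $k$ parallel edges, and extend $P$ along one of them. The new vertices are the rays of a $k$-system of the same magnitude, and all of them have degree one in the system. Any two of them from the same block are separated from $c$ by a common cut of size at most $2k-1$. Hence this system is not respected by a weak immersion of $S_{n,k}$ either.

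These examples have vertices of degree three, so Corollary~\ref{cor-deg} needs a different one.

\begin{theorem}\label{thm-regular}
Let $k\ge 4$ and let $F$ be a simple $k$-regular graph with $n$ vertices. There is a $k$-edge-connected graph that has a vertex with more than $k^2(n-2)/8$ distinct neighbors and contains no weak immersion of $F$.
\end{theorem}
\begin{proof}
Let $t=\lfloor k/4\rfloor+1$ and $a=k-2(t-1)$, so that $t>k/4$ and $k/2\le a\le k-2$. A \emph{cluster} is a path on $a$ vertices with each edge replaced by $k$ parallel edges. A \emph{group} consists of $t$ disjoint clusters, where the first vertices of each two of them are joined by two parallel edges. Form $G$ from $n-2$ disjoint groups by adding a vertex $c$ and joining it to every other vertex by one edge. Then $c$ has $(n-2)ta>k^2(n-2)/8$ neighbors.

A cut that splits a cluster has at least $k$ edges. Each cluster is joined to $c$ by $k$ edge-disjoint paths, namely by $a$ single edges and by two paths through each of the other clusters in its group. Hence $G$ is $k$-edge-connected.

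Suppose that $F$ is weakly immersed in $G$. Exactly $k$ edges leave a cluster. If $2\le s\le a$, then at least $s(k-s+1)=k+(s-1)(k-s)>k$ edges of $F$ leave any set of $s$ vertices. So each cluster contains at most one branch vertex. Exactly $2k-4$ edges leave the union of two clusters in the same group, while at least $2k-2$ edges of $F$ leave any set of two vertices. So each group contains at most one branch vertex. Even if $c$ is a branch vertex, there are at most $n-1$ of them, a contradiction.
\end{proof}

Finally, consider Theorem~\ref{thm-str} with $n\ge 3$ and $m\ge 2$. Take disjoint sets $A$ and $B$ of sizes $\lfloor (n-1)/2\rfloor$ and $\lceil (n-1)/2\rceil$. Join each vertex of $A$ to each vertex of $B$ by $m-1$ parallel edges, and join each two vertices of the same set by $mn^2$ parallel edges. The resulting graph $G$ is $(m-1)\lfloor (n-1)^2/4\rfloor$-edge-connected. It has only $n-1$ vertices, so it contains no immersion of $F$. Yet for $X=V(G)$, the graph $G_X$ has no edge between $A$ and $B$.

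\begin{thebibliography}{9}

\bibitem{as}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{dmms}
M.~DeVos, J.~McDonald, B.~Mohar, and D.~Scheide, \emph{A note on forbidding clique immersions}, Electron. J. Combin., 20 (2013). arXiv:1207.2117.

\bibitem{djkw}
R.~Diestel, R.~W. Jacobs, P.~Knappe, and P.~Wollan, \emph{A grid theorem for strong immersions of walls}, arXiv:2301.05134.

\bibitem{dk}
Z.~Dvo\v{r}\'ak and T.~Klimo\v{s}ov\'a, \emph{Strong immersions and maximum degree}, SIAM J. Discrete Math., 28 (2014), pp.~177--187. arXiv:1304.0728.

\bibitem{dw}
Z.~Dvo\v{r}\'ak and P.~Wollan, \emph{A structure theorem for strong immersions}, J. Graph Theory, 83 (2016), pp.~152--163. arXiv:1411.0522.

\bibitem{lovasz}
L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar., 1 (1966), pp.~237--238.

\bibitem{mw}
D.~Marx and P.~Wollan, \emph{Immersions in highly edge connected graphs}, SIAM J. Discrete Math., 28 (2014), pp.~503--520. arXiv:1305.1331.

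\bibitem{sty}
S.~Sakai, M.~Togasaki, and K.~Yamazaki, \emph{A note on greedy algorithms for the maximum weighted independent set problem}, Discrete Appl. Math., 126 (2003), pp.~313--322.

\bibitem{wollan}
P.~Wollan, \emph{The structure of graphs not admitting a fixed immersion}, J. Combin. Theory Ser. B, 110 (2015), pp.~47--66. arXiv:1302.3867.

\end{thebibliography}

\end{document}
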